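\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\bbb}{\mathbf{b}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Sharp Bounds for Primitive Tensors of Given Geometric Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
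\maketitle

\begin{abstract}
Geng proved that two of the three multilinear ranks of a primitive tensor of geometric rank $r$ are bounded by some number $N_r$. We show that the optimal value is $N_r=\lfloor (r+3)^2/8\rfloor$ for every $r\geq 2$. We also show that the remaining multilinear rank is at most $r(r+1)/2$, with equality for a unique tensor. Both results follow from a bound on the size of a matrix of linear forms that has small rank along a variety of small codimension. As an application we classify the tensors of geometric rank at most 4. In particular, every primitive tensor of geometric rank 4 comes from a space of matrices of bounded rank 4.
\end{abstract}

\noindent\textbf{Key words:} geometric rank, primitive tensor, multilinear rank, space of matrices of bounded rank.

\noindent 2020 Mathematics Subject Classification: 15A69, 14M12, 14N07.

\section{Introduction}
\subsection{Geometric Rank}
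Let $A,B,C$ be finite-dimensional complex vector spaces, and write $U:=A^*$, $V:=B^*$, $W:=C^*$. We view $T\in A\ot B\ot C$ as a trilinear form on $U\times V\times W$. Each $x\in U$ then gives a matrix $T(x)\in B\ot C$, and these matrices form a linear space $T(A^*)$. The \textbf{multilinear rank} $\ml_A(T)$ is the dimension of $T(A^*)$, and $\ml_B(T),\ml_C(T)$ are defined in the same way. We call $T$ \textbf{concise} if these numbers equal $\dim A$, $\dim B$, $\dim C$. Every tensor becomes concise after shrinking $A,B,C$, and we compare tensors only after doing so. The \textbf{slice rank} $\SR(T)$ is the least value of $\ml_A(T_1)+\ml_B(T_2)+\ml_C(T_3)$ over all decompositions $T=T_1+T_2+T_3$.

Kopparty, Moshkovitz and Zuiddam \cite{KMZ} defined the \textbf{geometric rank}
$$\GR(T):=\codim\{(x,y)\in U\times V\mid T(x,y,\cdot)=0\}$$
and used it to determine the border subrank of matrix multiplication. They showed that it is symmetric in the three factors, subadditive, non-increasing under restriction, and at most the slice rank. They also expressed it in terms of linear determinantal varieties:
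\begin{equation}\label{altdef}
\GR(T)=\min_i\big(i+\codim\{x\in U\mid \rk T(x)\leq i\}\big).
\end{equation}

\subsection{Primitive Tensors}
Following Geng \cite{Geng}, a tensor of geometric rank $r\geq1$ is \textbf{primitive} if it is not the sum of a tensor of geometric rank $r-1$ and a tensor of geometric rank $1$. Geometric rank 1 is the same as slice rank 1 \cite[Remark~2.6]{GL}. Splitting off such summands repeatedly, one can write any tensor as
\begin{equation}\label{decomp}
T=P+Y,\qquad P\text{ primitive or zero},\qquad \GR(P)+\SR(Y)=\GR(T),
\end{equation}
see \cite[Lemma~4]{Geng}. So the study of tensors of small geometric rank comes down to the primitive ones. These are known for $r\leq 3$.

\begin{thm}[\cite{GL}, and Theorem 15 of \cite{Geng}]\label{known}
No tensor of geometric rank 1 is primitive. Up to changes of bases and permutations of the factors, a primitive tensor of geometric rank 2 is the skew-symmetric $3\times3\times3$ tensor, and a primitive tensor of geometric rank 3 is either the $2\times 2$ matrix multiplication tensor $M_{\langle2\rangle}$ or is given by a space of skew-symmetric $4\times4$ matrices.
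\end{thm}

For a primitive tensor of geometric rank 4, Geng showed that two multilinear ranks are at most 6 or all three are at most 8 \cite[Theorem~17]{Geng}. For general $r$, Geng showed that two multilinear ranks are bounded by a number $N_r$ \cite[Theorem~19]{Geng}. That number comes from a nested recursion and is not made explicit, and the theorem does not bound the third multilinear rank.

The main difficulty is that the minimum in (\ref{altdef}) may be attained only on a nonlinear locus. Dole\v{z}\'alek, Pielasa and Wu \cite{DPW} recently analyzed this situation for the rank one locus and gave further examples of it. One of them is the $8\times8\times8$ structure tensor of the octonions, which has geometric rank 5.

\subsection{Spaces of Matrices of Bounded Rank}
A space $E\subset B\ot C$ has \textbf{bounded rank $r$} if none of its elements has rank larger than $r$. It is a \textbf{primitive space} if its elements have no common left or right kernel, and its maximal rank does not drop on restriction to any hyperplane of $B^*$ or of $C^*$. We will use the following classical theorem. It is also recalled in \cite[\S4.1]{HL} and \cite[\S3]{dSP}.

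\begin{thm}[Atkinson--Lloyd \cite{AL}, Atkinson \cite{Atk}]\label{ALthm}
Let $E\subset\BC^{\bbb}\ot\BC^{\ccc}$, $\bbb\leq\ccc$, be a primitive space of maximal rank $r\geq 1$.
\begin{enumerate}[(1)]
\item Either $\bbb=r+1$ and $\ccc\leq\binom{r+1}2$, or there are $r_1,r_2\geq2$ with $r_1+r_2=r$, $\bbb\leq r+1+\binom{r_1}2$ and $\ccc\leq r+1+\binom{r_2}2$.
\item If $r\geq2$ and $\ccc=\binom{r+1}2$, then up to changes of bases $E$ is the space of all maps $x\wedge\cdot:\BC^{r+1}\to\Lambda^2\BC^{r+1}$, $x\in\BC^{r+1}$.
\end{enumerate}
\end{thm}

Eisenbud and Harris \cite{EH} reduced the classification of spaces of bounded rank to that of the so-called basic spaces. Huang and Landsberg \cite{HL} proved that there are exactly four basic spaces of bounded rank 4.

\subsection{Main Results}
\begin{itemize}
\item \textbf{Theorem \ref{mainthm}.} Let $T$ be primitive of geometric rank $r\geq2$. Then at least two of its multilinear ranks are at most
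$$N_r=\left\lfloor\frac{(r+3)^2}{8}\right\rfloor,$$
and all three are at most $\binom{r+1}2$. Both bounds are optimal for every $r$. The second is attained only by the exterior product $\BC^{r+1}\times\BC^{r+1}\to\Lambda^2\BC^{r+1}$.

\item \textbf{Theorem \ref{gr4thm}.} We have $\GR(T)\leq4$ exactly in the following cases:
\begin{enumerate}
\item one of $T(A^*)$, $T(B^*)$, $T(C^*)$ has bounded rank 4;
\item $\SR(T)\leq4$;
\item $T=M_{\langle2\rangle}+Y$ in suitable bases, with $\SR(Y)\leq1$.
\end{enumerate}
Every primitive tensor of geometric rank 4 belongs to the first case.
\end{itemize}

For $r=2,\dots,9$ the values of $N_r$ are $3,4,6,8,10,12,15,18$. For even $r$ they agree with the bound on the smaller side of a primitive space given by Theorem \ref{ALthm}. For odd $r$ that theorem gives $(r+1)(r+3)/8+1$, which is less than $N_r$ as soon as $r\geq5$. Thus nonlinear loci do produce larger primitive tensors.

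\subsection{Overview}
In \S\ref{sec:primitive} we translate primitivity into a spanning property of the rank loci and their kernels. In \S\ref{sec:det} we bound the size of any matrix of linear forms that has a locus with this property (Proposition \ref{sizeprop}). Theorem \ref{mainthm} is proved in \S\ref{sec:general}, where we also construct the extremal tensors. Theorem \ref{gr4thm} is proved in \S\ref{sec:gr4}, except for a statement on matrix factorizations of quadrics that is deferred to \S\ref{sec:proof}.

\section{Primitive Tensors and Spanning Cones}\label{sec:primitive}
For $x\in U$, let $K_x\subset V$ and $L_x\subset W$ be the left and right kernels of the bilinear form $T(x)$. For a subspace $S\subset U$, put $K_S:=\bigcap_{x\in S}K_x$ and $L_S:=\bigcap_{x\in S}L_x$.

By a \textbf{cone} we mean an irreducible closed subset $Z\subset U$ that is stable under scaling. Let $\rk Z$ be the maximal rank of $T(x)$ for $x\in Z$, and let $Z^\circ$ be the open subset of $Z$ where it is attained. By (\ref{altdef}), $\GR(T)$ is the minimum of $\codim Z+\rk Z$ over all cones.

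\begin{defn}
A cone $Z$ is \textbf{extremal} if $\codim Z+\rk Z=\GR(T)$. It is \textbf{spanning} if
$$\langle Z\rangle=U,\qquad \sum_{x\in Z^\circ}K_x=V,\qquad \sum_{x\in Z^\circ}L_x=W.$$
\end{defn}

The kernels form vector bundles over $Z^\circ$, so the two sums do not change if $Z^\circ$ is replaced by a dense subset. The next lemma is a version of \cite[Lemma~2]{Geng} that uses the rank loci in one factor only.

\begin{lem}\label{criterion}
A nonzero tensor is primitive if and only if every extremal cone in $U$ is spanning.
\end{lem}
\begin{proof}
Let $r=\GR(T)$. We first claim that $T$ is not primitive if and only if $\GR(T|_H)\leq r-1$ for some hyperplane $H$ of $U$, $V$ or $W$. Suppose $T=X+Y$ with $\GR(X)=r-1$ and $\GR(Y)=1$. Then $\SR(Y)=1$, so $Y$ vanishes on some such $H$, and $T|_H=X|_H$. Conversely, given $H$, let $X$ be the pullback of $T|_H$ along a projection onto $H$. Then $\GR(X)\leq r-1$ and $\SR(T-X)\leq1$, so subadditivity gives $\GR(X)=r-1$ and $\GR(T-X)=1$.

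If $H\subset U$, then $\GR(T|_H)\leq r-1$ exactly when $H$ contains an extremal cone. If $H\subset V$, restriction to $H$ lowers the rank of $T(x)$ by one when $K_x\subset H$, and preserves it otherwise. So $\GR(T|_H)\leq r-1$ exactly when some extremal cone $Z$ has $K_x\subset H$ for all $x\in Z^\circ$. The case $H\subset W$ is symmetric.
\end{proof}

The second paragraph of this proof also shows that, for concise $T$, the space $T(A^*)$ is primitive if and only if the cone $U$ is spanning.

We need the usual description of tangent vectors to a rank locus, see e.g.\ \cite[Lemma~9]{Dra}.

\begin{lem}\label{tangent}
Let $x\in Z^\circ$ be a smooth point of a cone $Z$, with tangent space $\hat T_xZ\subset U$. Then $T$ vanishes on $\hat T_xZ\times K_x\times L_x$.
\end{lem}
\begin{proof}
Take an arc $x(\tau)$ in $Z^\circ$ through $x$, and extend $y\in K_x$ to a section $y(\tau)\in K_{x(\tau)}$. For $z\in L_x$, differentiating $T(x(\tau),y(\tau),z)=0$ at $\tau=0$ gives $T(x'(0),y,z)=0$.
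\end{proof}

\section{Determinantal Varieties with Spanning Kernels}\label{sec:det}
Throughout this section $T\neq0$ is concise and $Z\subset U$ is a spanning cone. We write
$$c:=\codim Z,\qquad i:=\rk Z,\qquad \rho:=\rk U.$$
Since $Z$ spans $U$, we have $1\leq i\leq\rho$. We do not assume that $Z$ is extremal.

\begin{prop}\label{sizeprop}
With $r:=i+c$, we have
$$\max\{\dim V,\dim W\}\leq\binom{r+1}2-\binom{c+1}2,\qquad \min\{\dim V,\dim W\}\leq\frac{(r+3)^2}8.$$
\end{prop}

The proof compares general points of $U$ with general points of $Z$. Let $u_1,u_2,\dots$ be general points of $U$ and put $U_k:=\langle u_1,\dots,u_k\rangle$. We use three standard facts about linear sections of the irreducible nondegenerate variety $\BP Z$; see \cite[Lecture~18]{Har}.
\begin{enumerate}[(S1)]
\item $Z+U_c=U$. Indeed $Z\cap U_c=0$, so $Z\to U/U_c$ is a finite map between varieties of the same dimension.
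\item $\BP U_{c+1}$ meets $\BP Z$ transversally, in a finite set that spans $\BP U_{c+1}$. Hence general points $x_1,\dots,x_{c+1}\in Z$ span a general subspace $S$ of dimension $c+1$, and $S+\hat T_{x_j}Z=U$ for each $j$.
\item If $c\geq1$, then $\dim U\geq c+2$, and $\BP Z\cap\BP U_{c+2}$ is an irreducible curve that spans $\BP U_{c+2}$ and meets $\BP Z^\circ$.
\end{enumerate}

\subsection{General Flags}
For $k\geq1$ put
$$g_k:=\dim L_{U_{k-1}}-\dim L_{U_k}.$$
This is the maximal rank of the forms $T(u)$, $u\in U$, restricted to $V\times L_{U_{k-1}}$. Hence $\rho=g_1\geq g_2\geq\cdots$, and $\sum_k g_k=\dim W$ by conciseness. When $c=0$, the following lemma recovers the bound $\binom{r+1}2$ of Atkinson and Lloyd.

\begin{lem}\label{decrease}
Let $k\geq c+1$. Then $g_k\leq i$, and if $g_k>0$ then $g_{k+1}<g_k$.
\end{lem}
\begin{proof}
Let $T'$ be the restriction of $T$ to $U\times V\times L_{U_{k-1}}$. Write $K'_u\subset V$ for the left kernel of $T'(u)$ and $I_u:=T'(u,V,\cdot)$ for its image. The form $T'(u)$ depends only on $u$ modulo $U_{k-1}$. By (S1), its maximal rank $g_k$ is therefore attained at a general point $x\in Z$. This gives $g_k\leq i$. Since $K'_x\supset K_x$, it also shows that the kernels of $T'$ at points of maximal rank span $V$. Hence so do the kernels $K'_u$ at general points $u\in U$.

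For general $u,u'\in U$ we have $g_k-g_{k+1}=\dim(I_u\cap I_{u'})$. Lemma \ref{tangent}, applied to $T'$ and the cone $U$, gives
$$T'(u',K'_u,\cdot)\subset I_u\cap I_{u'}.$$
If $g_{k+1}=g_k$, the left side vanishes for general $u$ and $u'$. As the $K'_u$ span $V$, we get $T'=0$, that is, $g_k=0$.
\end{proof}

Define
$$t:=\dim L_{U_{c+1}}-\dim L_{U_{c+2}}=g_{c+2},\qquad s:=\dim K_{U_{c+1}}-\dim K_{U_{c+2}}.$$
Lemma \ref{decrease} and its analogue with $V$ and $W$ exchanged give
\begin{equation}\label{tails}
s,t\leq i-1,\qquad \dim K_{U_{c+1}}\leq\binom{s+1}2,\qquad \dim L_{U_{c+1}}\leq\binom{t+1}2.
\end{equation}

\subsection{Sections of Dimension 0}
For general $x_1,x_2\in Z$, let $p$ be the codimension of $L_{x_1}\cap L_{x_2}$ in $L_{x_1}$. Then $L_{x_1}+L_{x_2}$ has codimension $i-p$ in $W$, and in particular $p\leq i$. Part (3) of the next lemma is what prevents $V$ and $W$ from being large at the same time.

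\begin{lem}\label{points}
\begin{enumerate}[(1)]
\item $\rho\leq\codim L_{U_{c+1}}\leq i+cp$.
\item If $t>0$ and $\rho>i$, then $p\geq t+2$.
\item If $s>0$, then $p+s+c\leq i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_1,\dots,x_{c+2}$ be general points of $Z$. By (S2) we may take $U_{c+1}=\langle x_1,\dots,x_{c+1}\rangle$.

(1) We have $\codim L_{U_{c+1}}=g_1+\cdots+g_{c+1}\geq\rho$. On the other hand $L_{U_{c+1}}=L_{x_1}\cap\cdots\cap L_{x_{c+1}}$. The space $L_{x_1}$ has codimension $i$, and each of the other $c$ kernels cuts out a subspace of codimension $p$ in it.

(2) Since $\rho>i$, we have $c\geq1$. By Lemma \ref{decrease}, $g_2\geq\cdots\geq g_{c+1}\geq t+1$. So (1) gives $\rho+c(t+1)\leq i+cp$, whence $p>t+1$.

(3) Let $y\in K_{U_{c+1}}$ and $z\in L_{x_j}$ with $j\leq c+1$. The linear form $T(\cdot,y,z)$ vanishes on $U_{c+1}$. It also vanishes on $\hat T_{x_j}Z$, by Lemma \ref{tangent}. By (S2) it is zero. Consequently the right kernel of $T(x_{c+2})$ restricted to $K_{U_{c+1}}\times W$ contains $L_{x_1}+\cdots+L_{x_{c+2}}$. This restricted form has rank $s$, because $Z+U_{c+1}=U$. Setting $\lambda_k:=\codim(L_{x_1}+\cdots+L_{x_k})$, we obtain $\lambda_{c+2}\geq s>0$.

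Since $Z$ is spanning, a fixed proper subspace of $W$ does not contain $L_x$ for general $x\in Z$. So the sequence $\lambda_2,\dots,\lambda_{c+2}$ is strictly decreasing, and $i-p=\lambda_2\geq\lambda_{c+2}+c\geq s+c$.
\end{proof}

\subsection{Sections of Dimension 1}
For $i=1$ the following inequality is a consequence of Hopf's theorem on nonsingular bilinear maps, and it appears in this form in \cite[\S4]{DPW}. We need it for all $i$.

\begin{lem}\label{curve}
If $c\geq1$, then $\codim K_{U_{c+2}}+\codim L_{U_{c+2}}\leq i(c+3)$.
\end{lem}
\begin{proof}
Let $R:=\BC[[\tau]]$, and let $x(\tau)\in U_{c+2}\ot R$ parametrize the curve of (S3) near a general point. The coordinates of $x(\tau)$ are linearly independent, so their Wronskian is nonzero at that point. Thus a nonzero linear form on $U_{c+2}$ vanishes along $x(\tau)$ to order at most $c+1$.

The matrix $T(x(\tau))$ has rank $i$ both over the fraction field of $R$ and modulo $\tau$. By the Smith normal form, there are $\BC$-linear maps $\varphi:V\to R^i$ and $\psi:W\to R^i$, both surjective modulo $\tau$, such that
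$$T(x(\tau),y,z)=\varphi(y)\cdot\psi(z).$$
Here the dot denotes the standard bilinear pairing. For $j\geq0$, let $F_j\subset\BC^i$ be the space of coefficients of $\tau^j$ in those $\varphi(y)$ that are divisible by $\tau^j$. Define $G_j$ from $\psi$ in the same way. Since $\ker\varphi\subset K_{U_{c+2}}$ and $\ker\psi\subset L_{U_{c+2}}$,
$$\codim K_{U_{c+2}}\leq\sum_j\dim F_j,\qquad \codim L_{U_{c+2}}\leq\sum_j\dim G_j.$$

Suppose $\tau^j$ divides $\varphi(y)$ and $\tau^k$ divides $\psi(z)$, with $j+k\geq c+2$. Then $T(\cdot,y,z)$ vanishes along $x(\tau)$ to order at least $c+2$, so $\varphi(y)\cdot\psi(z)=0$. Hence $F_j\perp G_k$ whenever $j+k\geq c+2$. As $F_0=G_0=\BC^i$, this forces $F_j=G_j=0$ for $j\geq c+2$. The two sums therefore add up to
\[\sum_{j=0}^{c+2}(\dim F_j+\dim G_{c+2-j})\leq i(c+3).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{sizeprop}}
By (\ref{tails}) and Lemma \ref{points}(1),
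\begin{equation}\label{Wbound}
\dim W\leq i+cp+\binom{t+1}2.
\end{equation}
Since $p\leq i$ and $t\leq i-1$, the right side is at most $\binom{i+1}2+ic=\binom{r+1}2-\binom{c+1}2$. The same bound holds for $\dim V$, which proves the first inequality. For the second we distinguish three cases.

\medskip\noindent\textbf{Case (i): $\rho=i$.} Here $Z^\circ\subset U^\circ$, so the cone $U$ is spanning and $T(A^*)$ is a primitive space of maximal rank $i$. By Theorem \ref{ALthm}(1), there is an integer $0\leq k\leq i/2$ with
$$\min\{\dim V,\dim W\}\leq i+1+\binom k2\leq i+1+\frac{(i-1)^2}8=\frac{(i+3)^2}8\leq\frac{(r+3)^2}8.$$

\noindent\textbf{Case (ii): $\rho>i$ and $s=t=0$.} Here $c\geq1$, and $K_{U_{c+2}}$ and $L_{U_{c+2}}$ vanish by (\ref{tails}). Lemma \ref{curve} gives
$$\min\{\dim V,\dim W\}\leq\frac{i(c+3)}2\leq\frac{(i+c+3)^2}8.$$

\noindent\textbf{Case (iii): $\rho>i$ and $\max\{s,t\}>0$.} Exchanging $V$ and $W$ if necessary, assume $s\geq t$, so that $s>0$. The three parts of Lemma \ref{points} give, in order,
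$$p\geq1,\qquad (p-1)t\geq t(t+1),\qquad r-1\geq(p-1)+(t+2c).$$
Therefore
$$(r-1)^2\geq4(p-1)(t+2c)\geq4t(t+1)+8c(p-1).$$
Substituting $i=r-c$ in (\ref{Wbound}), we conclude that
$$8\dim W\leq8r+8c(p-1)+4t(t+1)\leq8r+(r-1)^2<(r+3)^2.$$
This completes the proof.\qed

\section{Geometric Rank in General}\label{sec:general}
We first construct the tensors that attain our bounds.

\begin{ex}[Exterior product]\label{wedge}
Let $r\geq2$, $U=V=\BC^{r+1}$, $W=\Lambda^2(\BC^{r+1})^*$, and $T(x,y,\gamma):=\gamma(x,y)$. This tensor is concise. Every $T(x)$ with $x\neq0$ has rank $r$, and $\dim U=r+1$. So $\GR(T)=r$ and $U$ is the only extremal cone. The kernels $K_x=\langle x\rangle$ span $V$, and the kernels $L_x=\Lambda^2(x^\perp)$ span $W$. By Lemma \ref{criterion}, $T$ is primitive, and $\ml_C(T)=\binom{r+1}2$.
\end{ex}

\begin{ex}[Even $r$]\label{even}
Let $r=2n-2$ with $n\geq2$, and let $U=V=W=\BC^n\oplus\Lambda^2(\BC^n)^*$. Consider the alternating trilinear form
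$$T\big((x,\alpha),(y,\beta),(z,\gamma)\big):=\alpha(y,z)+\beta(z,x)+\gamma(x,y).$$
For $n=3$ this is the basic space (IV) of \cite{HL}. The kernel at $(x,\alpha)$ is defined by $x\wedge y=0$ and $\alpha(y,\cdot)=\beta(x,\cdot)$.

If $x\neq0$, these equations say that $y=\lambda x$ and $(\beta-\lambda\alpha)(x,\cdot)=0$ for some scalar $\lambda$. So the rank is $2n-2$. If $x=0$ and $\alpha$ has corank $e$, the rank is $n-e$. Such points form a set of codimension $n+\binom e2$, and $n+\binom e2+n-e\geq2n-1$. Hence $\GR(T)=r$ and $U$ is the only extremal cone.

Since $T$ is alternating, every point lies in its own left and right kernels. So $U$ is spanning and $T$ is primitive. No nonzero point has rank $0$, so $T$ is concise. All three multilinear ranks equal
$$\binom{n+1}2=\frac{(r+2)(r+4)}8=\left\lfloor\frac{(r+3)^2}8\right\rfloor.$$
\end{ex}

\begin{ex}[Odd $r$]\label{odd}
Let $2\leq h\leq2l$ and $r=h+2l-1$. Take the spaces of pairs of matrices
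$$U=\BC^{2\times h}\oplus\BC^{l\times l},\qquad V=W=\BC^{2\times l}\oplus\BC^{h\times l}.$$
With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, define
$$T\big((x,a),(y,b),(z,d)\big):=\Tr\big(z^\top J(ya+xb)\big)+\Tr\big(d^\top x^\top Jy\big).$$
The kernels are
$$K_{(x,a)}=\{(y,b)\mid x^\top Jy=0,\ ya+xb=0\},\qquad L_{(x,a)}=\{(z,d)\mid x^\top Jz=0,\ za^\top+xd=0\}.$$
It follows that $K_U=0$ and $L_U=0$, so $\ml_B(T)=\ml_C(T)=l(h+2)$. We stratify $U$ by the rank of $x$.
\begin{itemize}
\item If $\rk x=2$, the left kernel is given by $y=0$ and $xb=0$. The rank is $4l>r$.
\item If $\rk x=1$, the first equation says that the columns of $y$ lie in the column space of $x$. This is $l$ conditions on $y$, and the second equation then imposes $l$ conditions on $b$. The rank is $2l$ and the stratum has codimension $h-1$, for a total of $r$.
\item If $x=0$ and $a$ has corank $e$, the rank is $2(l-e)$ and the codimension is $2h+e^2$. The total is at least $2h+2l-1>r$.
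\end{itemize}
So $\GR(T)=r$, and the only extremal cone is $Z=\{\rk x\leq1\}$, which spans $U$. The left kernels over $Z^\circ$ contain all pairs $(0,b)$ such that $xb=0$ for some $x$ of rank one. As $h\geq2$, these span $0\oplus\BC^{h\times l}$. Every $y$ of rank one also occurs as the first component of a vector in one of these kernels. Thus the left kernels span $V$, and likewise the right kernels span $W$. By Lemma \ref{criterion}, $T$ is primitive.

Let $m\geq1$. For $r=4m-1$ take $(h,l)=(2m,m)$, and for $r=4m+1$ take $(h,l)=(2m,m+1)$. Then $l(h+2)$ equals $2m(m+1)$ and $2(m+1)^2$ respectively. In both cases this is $\lfloor(r+3)^2/8\rfloor$.
\end{ex}

\begin{thm}\label{mainthm}
Let $T$ be primitive of geometric rank $r\geq2$, with the factors ordered so that $\ml_A(T)\leq\ml_B(T)\leq\ml_C(T)$. Then
$$\ml_B(T)\leq\left\lfloor\frac{(r+3)^2}8\right\rfloor,\qquad \ml_C(T)\leq\binom{r+1}2.$$
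Each bound is attained for every $r\geq2$. Equality holds in the second if and only if $T$ is the tensor of Example \ref{wedge} up to changes of bases.
\end{thm}
\begin{proof}
Shrinking $A,B,C$ preserves geometric rank and primitivity, so assume $T$ is concise. Let $Z\subset U$ be an extremal cone. It is spanning by Lemma \ref{criterion}, and $\codim Z+\rk Z=r$. Both inequalities now follow from Proposition \ref{sizeprop}. They are attained in Examples \ref{wedge}, \ref{even} and \ref{odd}.

If $\ml_C(T)=\binom{r+1}2$, then Proposition \ref{sizeprop} forces $Z=U$. So $T(A^*)$ is a primitive space of maximal rank $r$, and Theorem \ref{ALthm}(2) identifies it. A concise tensor is determined by $T(A^*)$ up to a change of basis in $A$.
\end{proof}

\begin{rem}
For even $r$, Example \ref{even} shows that $\lfloor(r+3)^2/8\rfloor$ is also the optimal bound for the smallest multilinear rank. We do not determine the optimal bound for the smallest multilinear rank when $r$ is odd.
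\end{rem}

\section{Geometric Rank 4}\label{sec:gr4}
The lemmas of \S\ref{sec:det} reduce the classification to the following statement, which we prove in \S\ref{sec:proof}.

\begin{prop}\label{sixprop}
Let $M,N$ be $6\times6$ matrices of linear forms on $U$ with $MN=Q\,I$, where $Q$ is an irreducible quadratic form. Then either the linear map $x\mapsto M(x)y$ has rank at most 4 for every $y\in\BC^6$, or the linear map $x\mapsto z^\top M(x)$ has rank at most 4 for every $z\in\BC^6$.
\end{prop}

\begin{thm}\label{gr4thm}
We have $\GR(T)\leq4$ if and only if at least one of the following holds:
\begin{enumerate}
\item one of $T(A^*)$, $T(B^*)$, $T(C^*)$ has bounded rank 4;
\item $\SR(T)\leq4$;
\item $T=M_{\langle2\rangle}+Y$ in suitable bases, with $\SR(Y)\leq1$.
\end{enumerate}
If $T$ is concise and primitive of geometric rank 4, then one of $T(A^*)$, $T(B^*)$, $T(C^*)$ is a primitive space of bounded rank 4.
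\end{thm}

\begin{proof}
We begin with the last assertion. If $T(A^*)$ has bounded rank 4, then the cone $U$ is extremal, hence spanning, so $T(A^*)$ is a primitive space. The same applies to the other two factors. Assume then, for a contradiction, that each of the three spaces contains a matrix of rank at least 5. In particular $U,V,W$ have dimension at least 5.

\medskip\noindent\textbf{Step 1: the extremal cones.}
Let $Z\subset U$ be extremal, and use the notation of \S\ref{sec:det}. Then $i+c=4$ and $\rho\geq5$, so $c\geq1$. If $i=1$, Lemma \ref{points}(1) gives $\rho\leq4$. If $i=2$, the curve of (S3) is a nondegenerate curve in $\BP U_4=\BP^3$. Its secant variety is all of $\BP^3$, so again $\rho\leq4$. Hence $(i,c)=(3,1)$.

Now Lemma \ref{points}(1) gives $p\geq2$, and Lemma \ref{points}(3) forces $s=0$. By symmetry $t=0$. By (\ref{tails}) and (S2),
\begin{equation}\label{disjoint}
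K_{x_1}\cap K_{x_2}=0,\qquad L_{x_1}\cap L_{x_2}=0\qquad\text{for general }x_1,x_2\in Z.
\end{equation}
So $\dim V,\dim W\leq6$. The same argument in another factor gives $\dim U\leq6$.

\medskip\noindent\textbf{Step 2: reduction to a square matrix.}
The three dimensions lie in $\{5,6\}$, so two of them agree. Permute the factors so that $\dim V=\dim W=n$, and let $Z\subset U$ be an extremal cone, to which Step 1 applies. Write $T(x,y,z)=z^\top M(x)y$.

We claim that $\det M\neq0$. For $n=5$ this holds because $\rho\geq5$. For $n=6$, (\ref{disjoint}) gives $V=K_{x_1}\oplus K_{x_2}$ and $W=L_{x_1}\oplus L_{x_2}$. In these decompositions $T(x_1+x_2)$ is block diagonal with two blocks of rank 3, so it is invertible.

Write $Z=\{Q=0\}$ with $Q$ irreducible. As $Z$ spans $U$, $\deg Q\geq2$. The matrix $M$ has rank 3 modulo $Q$. By the Smith normal form over the local ring of $Z$ in $U$, all $k\times k$ minors of $M$ with $k\geq3$ are divisible by $Q^{k-3}$. In particular $(n-3)\deg Q\leq n$, so $\deg Q=2$.

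\medskip\noindent\textbf{Step 3: the case $n=6$.}
After scaling $Q$ we have $\det M=Q^3$. The matrix $N:=\adj(M)/Q^2$ has linear entries, and $MN=Q\,I$. By Proposition \ref{sixprop}, $T(B^*)$ or $T(C^*)$ has bounded rank 4, a contradiction.

\medskip\noindent\textbf{Step 4: the case $n=5$.}
We will enlarge $M$ to a $6\times6$ matrix as in Proposition \ref{sixprop}. We have $\det M=Q^2\ell$ for a nonzero linear form $\ell$. The matrix $N:=\adj(M)/Q$ has quadratic entries, and $MN=NM=Q\ell\,I$.

Modulo $\ell$ the matrix $M$ is singular and $Q$ is nonzero, so $N$ has rank at most 1. It is nonzero modulo $\ell$, since otherwise $M\cdot(N/\ell)=Q\,I$ and $\det M$ would divide $Q^5$. The ring $\BC[U]/(\ell)$ is a graded unique factorization domain. So we can write
$$N=\eta\zeta^\top+\ell N_1,$$
where $N_1$ has linear entries and $\eta,\zeta$ are homogeneous column vectors, nonzero modulo $\ell$, whose degrees add up to 2. Reducing $MN=NM=Q\ell\,I$ modulo $\ell$, we find vectors $\mu,\nu$ with
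$$M\eta=\ell\mu,\qquad \zeta^\top M=\ell\nu^\top.$$
If $\eta$ is constant, then $\mu$ is a nonzero constant vector, and $z^\top\mu=0$ for all $z\in L_x$ whenever $\ell(x)\neq0$. This is impossible because $Z$ is spanning. For the same reason $\zeta$ is not constant. Hence $\eta,\zeta,\mu,\nu$ all have linear entries.

Dividing $MN=Q\ell\,I$ by $\ell$ gives $MN_1+\mu\zeta^\top=Q\,I$. Multiplying on the left by $\zeta^\top$ gives
$$\ell\,\nu^\top N_1+(\zeta^\top\mu-Q)\zeta^\top=0.$$
Since $\zeta$ is nonzero modulo $\ell$, we get $\zeta^\top\mu-Q=e\ell$ for a linear form $e$, and then $\nu^\top N_1+e\zeta^\top=0$. Finally $\ell\,\nu^\top\eta=\zeta^\top M\eta=\ell\,\zeta^\top\mu$, so $\nu^\top\eta-e\ell=Q$. Together these identities say that
$$\begin{pmatrix}M&\mu\\ \nu^\top&e\end{pmatrix}\begin{pmatrix}N_1&\eta\\ \zeta^\top&-\ell\end{pmatrix}=Q\,I_6.$$
The conclusion of Proposition \ref{sixprop} for the first factor passes to its submatrix $M$. So $T(B^*)$ or $T(C^*)$ has bounded rank 4, a contradiction. This proves the last assertion.

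\medskip\noindent\textbf{Step 5: arbitrary tensors.}
Each of the three conditions implies $\GR(T)\leq4$. Conversely, let $\GR(T)\leq4$, write $T=P+Y$ as in (\ref{decomp}), and apply Theorem \ref{known}.
\begin{itemize}
\item If $P=0$, condition 2 holds.
\item If $\GR(P)=2$, all three spaces of $P$ have bounded rank 2. As $\SR(Y)\leq2$, at least one space of $Y$ has bounded rank 2. So condition 1 holds.
\item If $\GR(P)=3$ and $P=M_{\langle2\rangle}$, condition 3 holds. For any other $P$ of geometric rank 3, we may assume that $P(A^*)$ consists of skew-symmetric $4\times4$ matrices. Then $P(B^*)$ and $P(C^*)$ have bounded rank 3, while $Y(B^*)$ or $Y(C^*)$ has bounded rank 1. So condition 1 holds.
\item If $\GR(P)=4$, then $T=P$, and condition 1 holds by the first part of the proof.\qedhere
\end{itemize}
\end{proof}

The spaces in condition 1 are the ones treated in \cite{HL}.

\begin{rem}
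Among all $r\geq2$, the last assertion of Theorem \ref{gr4thm} has an analogue only for $r=2$ and $r=4$. Indeed, for $h\geq2$ the matrix multiplication tensor $M_{\langle2,h,h\rangle}$ is given by $h$ diagonal copies of a generic $2\times h$ matrix $x$. Its only extremal cone is $\{\rk x\leq1\}$, which is spanning. So it is primitive of geometric rank $2h-1$, although each of its three spaces contains matrices of rank $2h$. The extremal cones of a direct sum are the products of extremal cones of the summands. Hence $M_{\langle2,h,h\rangle}\oplus M_{\langle2\rangle}$ is a counterexample of geometric rank $2h+2$.
\end{rem}

\section{Proof of Proposition \ref{sixprop}}\label{sec:proof}
A change of bases replaces a pair $(M,N)$ by $(GMH,H^{-1}NG^{-1})$, with $G,H$ constant and invertible. The next lemma is the linear case of Kn\"orrer periodicity \cite{Kno}; see also \cite{BEH}. We include a proof because we need the explicit form.

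\begin{lem}\label{knorrer}
Let $f,g,x'$ be linear coordinates, where $x'$ stands for a list of variables, and let $Q'$ be a quadratic form in $x'$, possibly zero. Let $M,N$ be square matrices of linear forms with $MN=(fg-Q')I$. Then after a change of bases
$$M=\begin{pmatrix}fI_a&\alpha\\ \beta&gI_b\end{pmatrix},\qquad N=\begin{pmatrix}gI_a&-\alpha\\ -\beta&fI_b\end{pmatrix},$$
where $a,b\geq0$, the entries of $\alpha,\beta$ are linear in $x'$, $\alpha\beta=Q'I_a$ and $\beta\alpha=Q'I_b$.
\end{lem}
\begin{proof}
Choose bases so that $M=N=I$ at the point $(f,g,x')=(1,1,0)$. Differentiating $MN=(fg-Q')I$ at this point gives $M+N=(f+g)I$. Hence
$$(M-fI)(M-gI)=Q'I.$$
Evaluating at $(1,0,0)$ shows that the coefficient of $f$ in $M$ is idempotent. The coefficients of $f$ and $g$ add up to $I$, so after conjugation $M=\diag(fI_a,gI_b)+M'(x')$. In the displayed equation, the terms of degree 1 in $x'$ show that the diagonal blocks of $M'$ vanish, and the terms of degree 2 give $(M')^2=Q'I$.
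\end{proof}

\begin{proof}[Proof of Proposition \ref{sixprop}]
An irreducible quadratic form has rank at least 3, so in suitable coordinates $Q=x_1x_2-Q'(x')$ with $Q'\neq0$. Apply Lemma \ref{knorrer}. Both $\alpha\beta$ and $\beta\alpha$ are nonsingular, so the blocks are square:
$$M=\begin{pmatrix}x_1I_3&\alpha\\ \beta&x_2I_3\end{pmatrix},\qquad \alpha\beta=Q'I_3.$$
Any change of bases for the pair $(\alpha,\beta)$ is induced by conjugating $M$ by a block diagonal matrix. The cubic $\det\alpha$ divides $(Q')^3$, so $Q'$ is reducible, say $Q'=fg$.

\medskip\noindent\textbf{Case (i): $f,g$ are linearly independent.} By Lemma \ref{knorrer} again,
$$\alpha=\begin{pmatrix}fI_a&\gamma\\ \delta&gI_b\end{pmatrix},\qquad\beta=\begin{pmatrix}gI_a&-\gamma\\ -\delta&fI_b\end{pmatrix},\qquad a+b=3,\quad \gamma\delta=0,\quad\delta\gamma=0.$$
If $ab=0$, then $M$ involves only $x_1,x_2,f,g$ and we are done. Otherwise one of $\gamma\delta$ and $\delta\gamma$ is a column times a row, so $\gamma=0$ or $\delta=0$. Exchanging the two blocks and the names $f,g$ if necessary, we may assume $\delta=0$.

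\medskip\noindent\textbf{Case (ii): $f,g$ are proportional.} Rescale so that $f=g$. Choose bases so that $\alpha=\beta=I$ at some point where $f=1$. Differentiating there gives $\alpha=fI+\theta$ and $\beta=fI-\theta$ for a matrix $\theta$ of linear forms, and then $\theta^2=0$. The values of $\theta$ form a linear space of square-zero $3\times3$ matrices, each of rank at most 1. So either their images lie in a common line, which they all annihilate, or their kernels contain a common plane, which contains all their images. After conjugation, $\alpha$ and $\beta$ therefore have the form reached in Case (i), with $\delta=0$ and $\{a,b\}=\{1,2\}$.

\medskip In both cases we are left with
$$M=\begin{pmatrix}
x_1I_a&0&fI_a&\gamma\\
0&x_1I_b&0&gI_b\\
gI_a&-\gamma&x_2I_a&0\\
0&fI_b&0&x_2I_b
\end{pmatrix},\qquad\{a,b\}=\{1,2\}.$$
Transposing, and then exchanging the first block with the second and the third with the fourth, gives a matrix of the same form with $a$ and $b$ interchanged. So assume $(a,b)=(2,1)$. We may regard $x_1,x_2,f,g$ and the two entries of $\gamma$ as six independent variables, since this can only increase the rank of $x\mapsto M(x)y$.

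Let $y=(y_1,y_2,y_3,y_4)$ be general, with $y_1,y_3\in\BC^2$ and $y_2,y_4\in\BC$. For all $\lambda,\lambda'\in\BC$, the values
$$(x_1,g)=\lambda(y_4,-y_2),\qquad (f,x_2)=\lambda'(y_4,-y_2),\qquad \gamma=-\lambda y_1-\lambda'y_3$$
satisfy $My=0$. Thus $x\mapsto M(x)y$ has a kernel of dimension at least 2 in a space of dimension 6. Its rank is at most 4 for general $y$, and hence for all $y$.
\end{proof}

\end{document}
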